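\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Diagonal coinvariants via truncated polynomials]{Diagonal coinvariants of type $G(r,p,n)$ via truncated polynomial rings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Griffeth's theorem that the diagonal coinvariant ring of $G(r,p,n)$, for $r>1$, has a quotient of dimension $(h+1)^n$ which has a prescribed graded character and contains the ordinary coinvariant ring. The proof is a calculation with monomials in $\CC[x_1,\dots,x_n]/(x_1^{h+1},\dots,x_n^{h+1})$, and it is the same for every divisor $p$ of $r$. No result about Cherednik algebras is used. The only facts quoted are Maschke's theorem and the description of the socle of the ordinary coinvariant ring.
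\end{abstract}

\maketitle

\section{Introduction.}

The aim of this paper is to prove the $G(r,p,n)$ version of Gordon's theorem by linear algebra. Haiman \cite{Hai} conjectured, and Gordon \cite{Gor} proved, that the diagonal coinvariant ring of a Weyl group of rank $n$ and Coxeter number $h$ has a quotient of dimension $(h+1)^n$. For $G(r,p,n)$ with $r>1$, such a quotient was found by Vale \cite{Val} when $p<r$ and by Griffeth (\cite{Gri1}, Theorem 8.2) for all $p$. Griffeth's theorem also gives the graded character of the quotient and says that the ordinary coinvariant ring embeds in it. We prove the whole statement as Theorem~\ref{main}.

The earlier proofs analyze an irreducible module for the rational Cherednik algebra of the group. Vale uses the KZ functor, Hecke algebras and a shift isomorphism. Griffeth uses intertwining operators and a basis of non-symmetric Jack polynomials to find the submodules of the polynomial representation, and then counts a multiplicity by means of a Koszul resolution and a theorem of Orlik and Solomon. The extension to other complex reflection groups in \cite{GoGr} rests on Rouquier's uniqueness theorem for highest weight covers. In place of all this we use a truncated polynomial ring, $n$ lowering operators given by a one-line formula, and a Vandermonde determinant. The multiplicity count becomes a pigeonhole argument. The single identity \eqref{top} shows both that the determinant generates the module and that the ordinary coinvariant ring embeds in the quotient.

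Several of the ideas come from earlier work. Filtering a module from a linear character of multiplicity one is Gordon's method. Chmutova and Etingof (\cite{ChEt}, Section 4) observed that truncated polynomial rings, being tensor powers of rank one modules, are modules for the Cherednik algebra of $G(r,1,n)$ when the parameter attached to the transpositions is zero. Feigin and Loktev \cite{FeLo} gave an elementary deformation argument in a similar spirit for the symmetric group. The closest work is that of Cartaya and Griffeth \cite{CaGr} on quaternionic reflection groups. They apply Gordon's method to a tensor power of a rank one module, restricted from a wreath product to a normal subgroup, and our proof has the same outline. Their argument uses the Poincar\'e-Birkhoff-Witt theorem, the classification of simple modules by Crawley-Boevey and Holland \cite{CBH}, and the irreducibility of tensor powers. Their main theorem asserts the existence of a quotient of dimension $(g+1)^n$, for a number $g$ which in the case of $G(r,p,n)$ equals $h$ only if $r/p \leq 2$. The contribution here is to carry out the outline with none of these three inputs, and to obtain from it the theorem for $h$, including the character and the embedding.

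Section~\ref{criterion section} contains the definitions and a criterion for producing quotients of the diagonal coinvariant ring. In Section~\ref{operators section} we turn to $G(r,p,n)$ and define the lowering operators. Section~\ref{generator section} establishes the two properties of the Vandermonde determinant that we need, and Section~\ref{main section} deduces the theorem.

\section{Definitions and a criterion for quotients} \label{criterion section}

Let $\hh=\CC^n$, with standard basis $y_1,\dots,y_n$ and dual basis $x_1,\dots,x_n$, and let $W \subseteq \mathrm{GL}(\hh)$ be a finite group. The \emph{diagonal coinvariant ring} and the \emph{ordinary coinvariant ring} are
\begin{equation}
R=S(\hh^* \oplus \hh)/I \quad \text{and} \quad S(\hh^*)/J,
\end{equation}
where $I$ and $J$ are generated by the homogeneous $W$-invariants of positive degree in the respective polynomial rings. Besides the grading by degree, $S(\hh^* \oplus \hh)$ has a grading by \emph{weight}, in which $x_i$ has weight $1$ and $y_i$ has weight $-1$. On $S(\hh^*)$ the two agree. Graded $W$-modules and graded characters always refer to weight, and $M_i$ denotes the weight $i$ part of $M$.

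Let $A$ be a finite dimensional quotient of $S(\hh^*)$ by a $W$-stable homogeneous ideal, and let $X_i$ be multiplication by $x_i$ on $A$. Suppose that $Y_1,\dots,Y_n$ are linear operators on $A$ which lower weight by one, and that the linear map $\hh \rightarrow \mathrm{End}_\CC(A)$ given by $y_i \mapsto Y_i$ is $W$-equivariant. A \emph{word} is a product, possibly empty, of the \emph{letters} $X_1,\dots,X_n,Y_1,\dots,Y_n$. For a fixed non-zero homogeneous $v \in A$ put
\begin{equation}
A^{\leq m}=\CC\text{-span} \{ u v \ | \ u \text{ is a word of length at most } m \}, \qquad A^{\leq -1}=0.
\end{equation}

The next lemma is Gordon's filtration argument (\cite{Gor}, Section 5; see also \cite{Gri1}, Section 3, and \cite{CaGr}, Section 2), stated so that no algebra has to be constructed.

\begin{lemma} \label{criterion}
Assume that
\begin{enumerate}
\item[(a)] the commutator of any two letters maps each $A^{\leq m}$ into itself,
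\item[(b)] the line $\CC v$ is $W$-stable, and this representation occurs only once in $A$, and
\item[(c)] $A^{\leq m}=A$ for large $m$.
\end{enumerate}
Then $R$ has a quotient $L$, by a $W$-stable ideal that is homogeneous for degree and weight, such that $L \otimes \CC v \cong A$ as graded $W$-modules. The kernel of $S(\hh^*) \rightarrow L$ is $\{f \ | \ fv=0 \text{ in } A\}$.
\end{lemma}
\begin{proof}
Let $\gr A=\bigoplus_{m \geq 0} A^{\leq m}/A^{\leq m-1}$. Each $A^{\leq m}$ is a graded $W$-submodule of $A$, so (c) and Maschke's theorem give $\gr A \cong A$ as graded $W$-modules.

Each letter induces an operator on $\gr A$ taking the $m$th summand to the $(m+1)$st, and by (a) these operators commute. Thus $\gr A$ is an $S(\hh^* \oplus \hh)$-module, and by construction it is generated by $v \in A^{\leq 0}$. Write $f.v$ for this action. The surjection
\begin{equation*}
S(\hh^* \oplus \hh) \otimes \CC v \longrightarrow \gr A, \qquad f \otimes v \longmapsto f.v,
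\end{equation*}
is $W$-equivariant, preserves weight, and sends polynomials of degree $m$ to the $m$th summand. Hence the ideal $K=\{f \ | \ f.v=0\}$ is $W$-stable and homogeneous for both gradings, and $L=S(\hh^* \oplus \hh)/K$ satisfies $L \otimes \CC v \cong \gr A \cong A$.

If $f$ is a homogeneous invariant of degree $m>0$, then $f.v$ lies in the $m$th summand and transforms under $W$ as $v$ does. By (b) the only copy of $\CC v$ in $\gr A$ is the $0$th summand, so $f.v=0$. Therefore $I \subseteq K$, and $L$ is a quotient of $R$.

Lastly, a homogeneous $f \in S(\hh^*)$ of degree $m$ belongs to $K$ exactly when $fv \in A^{\leq m-1}$. The vector $fv$ has weight $\deg v+m$, whereas all weights of $A^{\leq m-1}$ are smaller than this. So $f \in K$ exactly when $fv=0$.
\end{proof}

\section{Lowering operators for $G(r,p,n)$.} \label{operators section}

For the remainder of the paper $r>1$, $p$ divides $r$, $d=r/p$, and $W=G(r,p,n)$. The elements of $W$ are the transformations
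\begin{equation} \label{group}
w x_i=\omega_i x_{\sigma(i)}, \qquad w y_i=\omega_i^{-1} y_{\sigma(i)},
\end{equation}
where $\sigma \in S_n$ and $\omega_1,\dots,\omega_n$ are $r$th roots of $1$ with $(\omega_1 \cdots \omega_n)^d=1$. Fix integers $a$ and $k$ with
\begin{equation} \label{ak}
0 \leq a<d, \qquad k=r(n-1)+d+a, \qquad r \nmid k.
\end{equation}
In Section~\ref{main section} we will choose $a$ so that $k=h+1$. Put
\begin{equation}
A=\CC[x_1,\dots,x_n]/(x_1^k,\dots,x_n^k) \quad \text{and} \quad V=\CC\{x_1^k,\dots,x_n^k\} \subseteq S(\hh^*).
\end{equation}
The monomials $x^\mu=x_1^{\mu_1} \cdots x_n^{\mu_n}$ with $0 \leq \mu_i<k$ form a basis of $A$. We write $w_V$ and $w_{\hh^*}$ for the operators by which $w$ acts on $V$ and $\hh^*$.

\begin{lemma} \label{character}
For $w \in W$,
\begin{equation*}
\sum_i \tr(w,A_i) t^i=\frac{\det(1-t^k w_V)}{\det(1-t w_{\hh^*})}.
\end{equation*}
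\end{lemma}
\begin{proof}
Every monomial is uniquely the product of a monomial with all exponents less than $k$ and a monomial in $x_1^k,\dots,x_n^k$. The monomials of each kind span a $W$-stable subspace, so $S(\hh^*) \cong A \otimes S(V)$ as graded $W$-modules. The graded traces of $w$ on $S(\hh^*)$ and $S(V)$ are $1/\det(1-t w_{\hh^*})$ and $1/\det(1-t^k w_V)$.
\end{proof}

Define the \emph{lowering operators} by
\begin{equation} \label{Y def}
Y_i x^\mu=\beta(\mu_i) \frac{x^\mu}{x_i}, \quad \text{where} \quad
\beta(j)=\begin{cases} j-k & \text{if } j \equiv k \bmod r, \\ j & \text{otherwise.} \end{cases}
\end{equation}
Because $r \nmid k$, we have
\begin{equation} \label{beta}
\beta(0)=\beta(k)=0 \quad \text{and} \quad \beta(j) \neq 0 \quad \text{for } 0<j<k.
\end{equation}
The vanishing of $\beta(0)$ makes $Y_i$ an operator on polynomials, and the vanishing of $\beta(k)$ makes it preserve the ideal $(x_1^k,\dots,x_n^k)$. So $Y_i$ acts on $A$, lowering weight by one. For $w$ as in \eqref{group}, the exponent of $x_{\sigma(i)}$ in $wx^\mu$ is $\mu_i$, and hence
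\begin{equation*}
w Y_i x^\mu=\beta(\mu_i) \frac{w x^\mu}{\omega_i x_{\sigma(i)}}=\omega_i^{-1} Y_{\sigma(i)} w x^\mu.
\end{equation*}
Thus $y_i \mapsto Y_i$ is $W$-equivariant, and we are in the setting of Section~\ref{criterion section}.

Call an element of $A$ \emph{pure} if it is a linear combination of monomials whose exponent vectors are all congruent modulo $r\ZZ^n$.

\begin{lemma} \label{commutators}
If $v$ is pure, then condition (a) of Lemma~\ref{criterion} holds.
\end{lemma}
\begin{proof}
Letters with different indices commute, and
\begin{equation*}
(Y_i X_i-X_i Y_i) x^\mu=\big(\beta(\mu_i+1)-\beta(\mu_i)\big) x^\mu.
\end{equation*}
Since $\beta(j+r)=\beta(j)+r$, the coefficient depends only on $\mu_i$ modulo $r$. So the commutator of two letters multiplies any pure element by a scalar. Letters take pure elements to pure elements, and therefore $A^{\leq m}$ is spanned by pure elements.
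\end{proof}

\begin{remark}
In the notation of \cite{Gri1}, the $Y_i$ are Dunkl operators for $G(r,1,n)$ with $\kappa=1$ and $c_0=0$, and $A$ is one of the modules in \cite{ChEt}, Section 4. For $p>1$ they are not Dunkl operators for $W$. Lemma~\ref{criterion} does not require them to be, and this is why the case $p=r$ needs no separate treatment.
\end{remark}

\section{A generator of $A$} \label{generator section}

Put $\lambda_j=a+(j-1)r$ for $1 \leq j \leq n$, and let
\begin{equation} \label{v def}
v=\det\big(x_i^{\lambda_j}\big)_{i,j=1}^n=(x_1 \cdots x_n)^a \prod_{1 \leq i<j \leq n}(x_j^r-x_i^r).
\end{equation}
This element is pure and homogeneous of degree $na+r\binom{n}{2}$. It is non-zero in $A$ because $\lambda_n=k-d<k$.

\begin{lemma} \label{multiplicity}
The line $\CC v$ is $W$-stable and isomorphic to $\Lambda^n V$, and it is the only copy of $\Lambda^n V$ in $A$.
\end{lemma}
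\begin{proof}
The element \eqref{group} multiplies $v$ by $\sgn(\sigma)(\omega_1 \cdots \omega_n)^a$ and acts on $\Lambda^n V$ by $\sgn(\sigma)(\omega_1 \cdots \omega_n)^k$. These scalars agree since $k \equiv a \bmod d$.

Suppose that $f \in A$ transforms by this character, and let $x^\mu$ be a basis monomial occurring in $f$. Then $\prod_i \omega_i^{\mu_i-a}=1$ for every diagonal element of $W$. Let $\zeta$ be a primitive $r$th root of $1$. Taking first $(\omega_i,\omega_j)=(\zeta,\zeta^{-1})$ and then $\omega_i=\zeta^p$, with all other entries equal to $1$, we get
\begin{equation*}
\mu_i \equiv \mu_j \bmod r \quad \text{and} \quad \mu_i \equiv a \bmod d \quad \text{for all } i,j.
\end{equation*}
Since $f$ is alternating under $S_n$, the $\mu_i$ are distinct, so by the first congruence any two of them differ by at least $r$. Since $0 \leq \mu_i<k$ and $0 \leq a<d$, the second congruence gives
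\begin{equation*}
a \leq \mu_i \leq k-d=a+(n-1)r.
\end{equation*}
The only $n$ numbers in this interval at mutual distances at least $r$ are $\lambda_1,\dots,\lambda_n$. Hence $\mu$ is a rearrangement of $\lambda$, and the alternating element $f$ is a scalar multiple of $v$.
\end{proof}

\begin{lemma} \label{generation}
Let $\rho_i=k-1-\lambda_i=d-1+(n-i)r$. Then
\begin{equation} \label{top}
x^\rho v=(x_1 \cdots x_n)^{k-1} \quad \text{in } A,
\end{equation}
and $A^{\leq m}=A$ for large $m$.
\end{lemma}
\begin{proof}
The product $x^\rho v$ has degree $n(k-1)$, and $(x_1 \cdots x_n)^{k-1}$ is the only monomial of that degree which is non-zero in $A$. Its coefficient in $x^\rho v$ is the coefficient of $x^\lambda$ in $v$, which is $1$. This proves \eqref{top}. It follows that for any basis monomial $x^\mu$,
\begin{equation*}
Y_1^{k-1-\mu_1} \cdots Y_n^{k-1-\mu_n} X_1^{\rho_1} \cdots X_n^{\rho_n} v=\Big( \prod_{i=1}^n \ \prod_{\mu_i<j<k} \beta(j) \Big) x^\mu,
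\end{equation*}
and the coefficient is non-zero by \eqref{beta}.
\end{proof}

\section{The diagonal coinvariant ring of $G(r,p,n)$} \label{main section}

We recall one classical fact. The ring $S(\hh^*)^W$ is a polynomial ring on homogeneous generators of degrees $r,2r,\dots,(n-1)r$ and $nd$ (see \cite{LeTa}). So $S(\hh^*)/J$ is a finite dimensional graded complete intersection, with top degree
\begin{equation}
N=r+2r+\cdots+(n-1)r+nd-n=r\binom{n}{2}+n(d-1).
\end{equation}
Such a ring is Gorenstein (\cite{Eis}, Chapter 21): its socle is one dimensional and equal to its top degree part. In particular,
\begin{equation} \label{socle}
\text{every non-zero ideal of $S(\hh^*)/J$ contains $(S(\hh^*)/J)_N$.}
\end{equation}

The Coxeter number of $W$ is
\begin{equation}
h=\begin{cases} r(n-1)+d & \text{if } p<r, \\ r(n-1) & \text{if } p=r. \end{cases}
\end{equation}
In the theorem the line $\Lambda^n V$ is given weight $r\binom{n}{2}+n$ if $p<r$ and weight $r\binom{n}{2}$ if $p=r$. This is the normalization of \cite{Gri1}, where the same number arises as the sum of the exponents of $V$. The hypothesis made there that $W$ acts irreducibly is not needed.

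\begin{theorem} \label{main}
Let $W=G(r,p,n)$ with $r>1$, and let $V=\CC\{x_1^{h+1},\dots,x_n^{h+1}\}$. The diagonal coinvariant ring $R$ has a quotient $L$, by a $W$-stable ideal that is homogeneous for degree and weight, such that
\begin{equation*}
\sum_i \tr\big(w,(L \otimes \Lambda^n V)_i\big) t^i=\frac{\det(1-t^{h+1} w_V)}{\det(1-t w_{\hh^*})} \quad \text{for all } w \in W.
\end{equation*}
In particular $\dim L=(h+1)^n$. The map $S(\hh^*) \rightarrow L$ has kernel $J$, so its image is the ordinary coinvariant ring.
\end{theorem}
\begin{proof}
Put $k=h+1$, and take $a=1$ if $p<r$ and $a=0$ if $p=r$. In the first case $d>1$ and $k \equiv 1 \bmod d$, and in the second case $d=1$ and $k \equiv 1 \bmod r$. So \eqref{ak} holds in both cases.

Lemmas \ref{commutators}, \ref{multiplicity} and \ref{generation} verify conditions (a), (b) and (c) of Lemma~\ref{criterion} for the vector \eqref{v def}. We obtain a quotient $L$ of $R$ with
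\begin{equation*}
L \otimes \Lambda^n V \cong L \otimes \CC v \cong A.
\end{equation*}
These are isomorphisms of graded $W$-modules, since the weight given to $\Lambda^n V$ is $\deg v$. The character formula is now Lemma~\ref{character}.

The kernel of $S(\hh^*) \rightarrow L$ contains $J$, because $L$ is a quotient of $R$. If it were larger than $J$, then by \eqref{socle} it would contain every homogeneous polynomial of degree $N$. The monomial $x^\rho$ of Lemma~\ref{generation} has degree $N$, so the last assertion of Lemma~\ref{criterion} would give $x^\rho v=0$ in $A$. This contradicts \eqref{top}.
\end{proof}

The choice $k=h+1$ entered only through \eqref{ak}. The same proof therefore gives the theorem with $h+1$ replaced by any $k$ satisfying \eqref{ak}, and with $\Lambda^n V$ in weight $na+r\binom{n}{2}$. The largest choice, $a=d-1$, is always allowed and gives $k=g+1$ with $g=2N/n$. This recovers, for $G(r,p,n)$ with $r>1$, the theorem of \cite{Gri2} that $R$ has a quotient of dimension $(g+1)^n$.

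Like Theorem 8.2 of \cite{Gri1}, Theorem~\ref{main} asserts that a quotient with certain properties exists, and we have not compared the ideals produced by the two proofs.

\vspace{.1 in}

{\bf Question.} Is the ideal of $R$ constructed here equal to the one obtained in \cite{Gri1} from the Cherednik algebra of $W$ at the parameter $(h+1)/h$?

\begin{thebibliography}{GoGr}

\bibitem[CaGr]{CaGr} L. Cartaya and S. Griffeth, \emph{Zero fibers of quaternionic quotient singularities}, arXiv:2402.00158.

\bibitem[ChEt]{ChEt} T. Chmutova and P. Etingof, \emph{On some representations of the rational Cherednik algebra}, Represent. Theory \textbf{7} (2003), 641--650; arXiv:math/0303194.

\bibitem[CBH]{CBH} W. Crawley-Boevey and M. P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem[Eis]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

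\bibitem[FeLo]{FeLo} B. Feigin and S. Loktev, \emph{Deformation of Weyl modules and generalized parking functions}, Int. Math. Res. Not. (2004), no. 51, 2719--2750.

\bibitem[Gor]{Gor} I. Gordon, \emph{On the quotient ring by diagonal invariants}, Invent. Math. \textbf{153} (2003), 503--518; arXiv:math/0208126.

\bibitem[GoGr]{GoGr} I. Gordon and S. Griffeth, \emph{Catalan numbers for complex reflection groups}, Amer. J. Math. \textbf{134} (2012), 1491--1502.

\bibitem[Gri1]{Gri1} S. Griffeth, \emph{Towards a combinatorial representation theory for the rational Cherednik algebra of type $G(r,p,n)$}, arXiv:math/0612733.

\bibitem[Gri2]{Gri2} S. Griffeth, \emph{The diagonal coinvariant ring of a complex reflection group}, arXiv:2112.01419.

\bibitem[Hai]{Hai} M. Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem[LeTa]{LeTa} G. I. Lehrer and D. E. Taylor, \emph{Unitary reflection groups}, Australian Mathematical Society Lecture Series 20, Cambridge University Press, 2009.

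\bibitem[Val]{Val} R. Vale, \emph{Rational Cherednik algebras and diagonal coinvariants of $G(m,p,n)$}, arXiv:math/0505416.

\end{thebibliography}

\end{document}
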